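\documentclass[letterpaper]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Se}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Winner Times Loser: A Short and Tight Analysis of Random Referee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{Random Referee} mechanism lets two random voters nominate their favorite alternatives and has a third random voter choose between the nominees. Fain, Goel, Munagala, and Prabhu proved that under metric costs its \textit{Squared Distortion}, the worst case second moment of the approximation ratio, is at most 21. We prove this theorem in one paragraph, with no auxiliary lemma and no case analysis. The point is that the winner and the loser both depend on the referee, but their product does not.

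One further observation gives the exact constants: the Squared Distortion is 13 and the Distortion is 3. We also replace the computer search behind the same authors' bound of 1.97 for the Euclidean plane by a short proof. It gives 1.746 in the plane and 1.78 in every dimension, confirming two of their conjectures.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Suppose that a city must adopt one of a vast number of possible budgets. No resident can rank them all, but a resident can answer simple questions of the following two kinds.
\begin{description}
\item[Favorite Query.] Name the alternative that you like best.
\item[Comparison Query.] Name the better of two specified alternatives.
\end{description}
A mechanism has \textit{constant sample complexity} if it asks a bounded number of such questions, however large the election is.

We judge mechanisms in the metric model, where a voter's cost for an alternative is her distance from it, and the mechanism never sees the distances. Adopting the favorite of one random voter costs at most three times the optimum in expectation~\cite{AP}, but the second moment of this ratio is unbounded. Fain, Goel, Munagala, and Prabhu~\cite{FGMP} discovered that two favorite queries and one comparison query suffice to bound the second moment too. The purpose of this paper is to give a simpler proof of their theorem.

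\section{Results}

\noindent {\bf Random Referee: Squared Distortion.}
The main theorem of~\cite{FGMP} (Theorem 2 there) says that Random Referee has Squared Distortion at most 21 in every metric space. We reprove it as Theorem~\ref{thm:main} in Section~\ref{sec:squared}, using only the triangle inequality and the independence of the three samples. A reader who wants only this proof needs the notation of Section~\ref{sec:prelim} and nothing else. We then show in Theorem~\ref{thm:exact} that the Squared Distortion is exactly 13 and the Distortion is exactly 3. The bound on Distortion in~\cite{FGMP} is $\sqrt{21}$.

\medskip
\noindent {\bf Random Referee: Euclidean Space.}
When every voter is located at her favorite alternative, Theorem 5 of~\cite{FGMP} bounds the Distortion in the plane by 1.97. Its proof rests on an exhaustive search over 5-tuples of grid points. The authors conjecture that the true value is below 1.75, and that a bound below 2 holds in all dimensions. In Section~\ref{sec:euclid} we prove both statements by hand.

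\medskip
\noindent {\bf Techniques.}
The proof in~\cite{FGMP} first shows, by cases, that the distance from the outcome to the optimum is at most $2\min\{\max(Z_u,Z_v),\,Z_w+\min(Z_u,Z_v)\}$, where $Z_u,Z_v,Z_w$ are the distances from the sampled voters to the optimum. It then expands the squared social cost and estimates the linear and quadratic terms separately, bounding the square of the minimum by a product. We keep from that proof the standard triangle inequalities and the aim of reaching products of independent quantities. We reach them in one step, by replacing one factor of the winner's squared cost with a bound in terms of the loser. There is then no need to know which nominee won or which sampled voter is closest to the optimum.

For the exact constants, we use that the voters who might serve as referee are the same voters who bear the cost. This bounds the cost of \textit{both} nominees in terms of the \textit{average} loser (Lemma~\ref{lem:loser}).

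\section{Related Work}

\noindent {\bf Squared Distortion and Higher Moments.}
Squared Distortion originates in~\cite{FGMS}. The closest work to ours is~\cite{FGMP}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. Fain, Fan, and Munagala~\cite{FFM} bound the $k$th moment for mechanisms that apply the Copeland rule to sampled favorites. Their results concern different mechanisms, and for $k=2$ their constants are larger than $11^2$.

\medskip
\noindent {\bf Distortion in Metrics.}
The metric model is due to Anshelevich, Bhardwaj, and Postl~\cite{ABP}. Our comparison of two alternatives in Lemma~\ref{lem:pair}, which splits the voters by preference, follows their style of argument. The inequality for a single voter behind Lemma~\ref{lem:loser} is also familiar; it underlies the biased metrics of Charikar and Ramakrishnan~\cite{CR}. Given complete rankings, a deterministic rule achieves Distortion 3~\cite{GHS}, and randomized rules do better~\cite{CRWW}.

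\medskip
\noindent {\bf Structured Spaces.}
Goyal, Sakshuwong, Sarmasarkar, and Goel~\cite{GSSG} carry the computer assisted method of~\cite{FGMP} over to budgets under the $\ell_1$ distance, and show that Random Referee has Distortion at least 2 there. Our planar bound uses the classical fact that the uniform distribution on a circle maximizes the mean distance between two independent points~\cite{Bjorck,FT}. We include its proof.

\section{Preliminaries}
\label{sec:prelim}
A finite set $N$ of agents and a set $\Se$ of alternatives lie in a metric space with distance $d$. Several of them may share a location. Each agent ranks the alternatives by increasing distance, breaking ties arbitrarily, and $p_u$ denotes the first choice of agent $u$. The social cost of $a\in\Se$ is $SC(a)=\sum_{z\in N}d(z,a)$, and $a^*\in\Se$ minimizes it.

\begin{definition}
Let $D(a)=SC(a)/SC(a^*)$. If a mechanism outputs the random alternative $c$, its \textbf{Distortion} is the supremum of $\E[D(c)]$ over all instances, and its \textbf{Squared Distortion} is the supremum of $\E[D(c)^2]$.
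\end{definition}

\noindent {\bf Normalization.}
If $SC(a^*)=0$ then every favorite has social cost 0, so we disregard this case. Write $|z|=d(z,a^*)$ for any agent or alternative $z$, and write $\E_z$ for the average over $z\in N$. We scale the metric so that $\E_z|z|=1$. Then $D(a)=\E_z\,d(z,a)$.

\section{Random Referee and Squared Distortion}
\label{sec:squared}

\begin{definition}[\cite{FGMP}]
\textbf{Random Referee} draws independent uniform agents $u,v,w\in N$. The \textbf{nominees} are $p_u$ and $p_v$. The referee $w$ keeps the nominee $c$ that she ranks higher and rejects the other, $r$. (If $p_u=p_v$ then $c=r$.) The output is $c$.
\end{definition}

Two simple examples, given in the appendix, show what an analysis can hope for.

\begin{theorem}
\label{thm:lower}
Random Referee has Squared Distortion at least 13 and Distortion at least 3.
\end{theorem}

\noindent {\bf Upper Bound for Random Referee.}
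Here is the main theorem of~\cite{FGMP} with its new proof.

\begin{theorem}
\label{thm:main}
In every metric space, Random Referee has Squared Distortion at most 21.
\end{theorem}
\begin{proof}
Let $h(a)=1+|a|$, so that $D(a)\le h(a)$ by the triangle inequality. If an agent $z$ weakly prefers $a$ to $b$, then
\begin{equation}
\label{eq:pref}
|a|\le |z|+d(z,a)\le |z|+d(z,b)\le |b|+2|z|.
\end{equation}
Since $u$ weakly prefers $p_u$ to $a^*$, this gives $|p_u|\le 2|u|$, so $\E\,h(p_u)=\E\,h(p_v)\le 3$. Since $w$ weakly prefers $c$ to $r$, it also gives $h(c)\le h(r)+2|w|$. As $c$ and $r$ are $p_u$ and $p_v$ in some order,
\[
D(c)^2\;\le\; h(c)\bigl(h(r)+2|w|\bigr)\;\le\; h(p_u)\,h(p_v)+2|w|\bigl(h(p_u)+h(p_v)\bigr).
\]
By independence of $u,v,w$, the right side has expectation at most $3\cdot3+2\cdot(3+3)=21$.
\end{proof}

\noindent {\bf The Exact Constants.}
To do better, we fix $u$ and $v$ and average over the referee first. Name the nominees $a$ and $b$ so that $x=|a|$ and $y=|b|$ satisfy $x\ge y$. Let $c_w$ and $r_w$ be the nominees that agent $w$ would keep and reject, and put $m=\E_w|c_w|$.

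\begin{lemma}
\label{lem:loser}
Both $D(a)$ and $D(b)$ are at most $1+\E_w|r_w|=1+x+y-m$.
\end{lemma}
\begin{proof}
The distance from $w$ to either nominee is at most $d(w,r_w)\le|w|+|r_w|$. Average over $w$, and note that $|c_w|+|r_w|=x+y$.
\end{proof}

\begin{theorem}
\label{thm:exact}
Random Referee has Squared Distortion exactly 13 and Distortion exactly 3.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:lower}, only the upper bounds remain. Clearly $m\le x$. Every $w$ weakly prefers $c_w$ to $b$, so averaging \eqref{eq:pref} gives $m\le y+2$. Write $D^2-1=(D-1)(D+1)$. Bound the first factor by $D(c_w)-1\le|c_w|$ and the second by Lemma~\ref{lem:loser}. This gives
\[
\E_w\bigl[D(c_w)^2\bigr]-1\;\le\; m\,(x+y+2-m)\;=\;x(y+2)-(x-m)(y+2-m)\;\le\; xy+2(x+y).
\]
The last expression equals $|p_u||p_v|+2(|p_u|+|p_v|)$. Since $\E|p_u|=\E|p_v|\le2$, its expectation over $u$ and $v$ is at most $4+8$. Hence $\E[D(c)^2]\le13$.

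For the first moment, $\E_w D(c_w)$ is at most both $1+m$ and $1+x+y-m$. It is therefore at most $1+(x+y)/2$, which has expectation at most 3.
\end{proof}

\section{Distortion of Random Referee in Euclidean Space}
\label{sec:euclid}
We now adopt the restricted model of~\cite{FGMP}, in which $d(u,p_u)=0$ for all agents $u$, but we allow any dimension.

\begin{theorem}
\label{thm:euclid}
Suppose that $N$ and $\Se$ lie in $\mathbb R^k$ with the Euclidean distance, and that $d(u,p_u)=0$ for all $u\in N$. Then Random Referee has Distortion at most 1.78. If $k=2$, it has Distortion at most 1.746.
\end{theorem}

Put the origin at $a^*$, so that $|\cdot|$ is the Euclidean norm. The nominees $X=p_u$ and $Y=p_v$ are the positions of two independent random agents, and $\E|X|=\E|Y|=1$. Let
\[
M=\E\min(|X|,|Y|),\qquad \Delta=\E|X-Y|=\E\,D(X)=\E\,D(Y).
\]
If $M$ is small, one nominee tends to be near the optimum, and the referee usually picks it. If $M$ is large, Euclidean geometry makes a random nominee good, and the referee can do little harm. The next two lemmas quantify this.

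\begin{lemma}
\label{lem:pair}
$\E\,D(c)\le\min\bigl\{\frac32+\frac12M,\ \frac{17}{16}\Delta\bigr\}$.
\end{lemma}
\begin{proof}
Fix the nominees $a,b$ with $x=|a|\ge y=|b|$, and let $q$ be the fraction of agents who keep $a$. (If $a=b$, take $q=1$.) We have $D(b)\le1+y$, and Lemma~\ref{lem:loser} gives $D(a)\le1+y+(1-q)(x-y)$. Therefore
\[
\E_wD(c_w)=qD(a)+(1-q)D(b)\le 1+y+q(1-q)(x-y)\le1+\frac{x+y}{4}+\frac y2 .
\]
The expectation of the right side over the nominees is $\frac32+\frac12M$.

For the second bound we do not need $x\ge y$, so rename the nominees to make $q\ge\frac12$. The difference $d(z,a)-d(z,b)$ is at most 0 for agents $z$ who keep $a$, and at most $d(a,b)$ for the rest. Thus $D(a)-D(b)\le(1-q)\,d(a,b)$. Since $(q-\frac12)(1-q)\le\frac1{16}$,
\[
\E_wD(c_w)=\frac{D(a)+D(b)}2+\Bigl(q-\frac12\Bigr)\bigl(D(a)-D(b)\bigr)\le\frac{D(a)+D(b)}2+\frac{d(a,b)}{16}.
\]
The expectation of the right side is $\Delta+\Delta/16$.
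\end{proof}

\begin{lemma}
\label{lem:geometry}
$\Delta\le2-(2-\kappa)M$ holds with $\kappa=\sqrt2$ in every dimension, and with $\kappa=4/\pi$ in the plane.
\end{lemma}
\begin{proof}
We first check that $\E|U-V|\le\kappa$ whenever $U$ and $V$ are independent and identically distributed unit vectors. In any dimension, $(\E|U-V|)^2\le\E|U-V|^2=2-2|\E U|^2\le2$. In the plane, let $\theta$ and $\phi$ be the angles of $U$ and $V$. The Fourier series of $|\sin|$, which converges uniformly, gives
\[
|U-V|=2\Bigl|\sin\frac{\theta-\phi}2\Bigr|=\frac4\pi-\frac8\pi\sum_{j\ge1}\frac{\cos j(\theta-\phi)}{4j^2-1}.
\]
Each $\E\cos j(\theta-\phi)=|\E\,e^{ij\theta}|^2$ is nonnegative, so $\E|U-V|\le4/\pi$.

For $t\ge0$, let $X_t=X/|X|$ if $|X|>t$ and $X_t=0$ otherwise, and define $Y_t$ likewise. Then $X=\int_0^\infty X_t\,dt$ and $Y=\int_0^\infty Y_t\,dt$. Put $s_t=\Pr(|X|>t)$, so that $\int_0^\infty s_t\,dt=1$ and $\int_0^\infty s_t^2\,dt=M$. With probability $2s_t(1-s_t)$ exactly one of $X_t,Y_t$ is nonzero, and their distance is 1. With probability $s_t^2$ both are nonzero, and conditioned on this they are independent and identically distributed unit vectors. Hence
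\[
\Delta\le\int_0^\infty\E|X_t-Y_t|\,dt\le\int_0^\infty\bigl(2s_t(1-s_t)+\kappa s_t^2\bigr)\,dt=2-(2-\kappa)M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
If $M\le0.56$, the first bound of Lemma~\ref{lem:pair} is at most 1.78. Otherwise, by Lemma~\ref{lem:geometry} and $2-\sqrt2>0.585$, the second bound is at most $\frac{17}{16}(2-0.585\cdot0.56)<1.78$.

In the plane, if $M\le0.492$ the first bound is at most 1.746. Otherwise, since $2-4/\pi>0.726$, the second is at most $\frac{17}{16}(2-0.726\cdot0.492)<1.746$.
\end{proof}

\noindent {\bf Discussion.}
Euclidean geometry enters only through Lemma~\ref{lem:geometry}. Some geometric assumption is necessary, since the Distortion reaches 2 under the $\ell_1$ distance~\cite{GSSG}. Our argument bounds the Distortion directly, and does not settle the related conjecture of~\cite{FGMP} about the worst 5-tuple for their pessimistic distortion.

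\section{Open Directions}
The worst case of Random Referee in general metrics is now known for the first two moments. We do not know whether another mechanism with three queries has Squared Distortion below 13. For comparison, complete rankings allow Squared Distortion 9, by~\cite{GHS}. We have no reason to think that the constants in Theorem~\ref{thm:euclid} are tight. It would also be interesting to know whether multiplying the winner by the losers shortens the analysis of higher moments in~\cite{FFM}.

\section*{Appendix}
\subsection*{Proof of Theorem~\ref{thm:lower}}
Both instances are standard in the study of metric distortion. We describe them without normalizing the metric.

For Squared Distortion, take two alternatives on the real line, $a^*$ at 0 and $b$ at 2. Place $n-1$ agents at 0, and one agent at 1 who breaks her tie in favor of $b$. With $\epsilon=1/n$, we have $D(b)=2n-1=(2-\epsilon)/\epsilon$. The output is $b$ exactly when that agent is drawn at least twice among $u,v,w$, which has probability $3\epsilon^2-2\epsilon^3$. Therefore
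\[
\E[D(c)^2]=1-(3\epsilon^2-2\epsilon^3)+(3-2\epsilon)(2-\epsilon)^2\longrightarrow13\quad\text{as }n\to\infty.
\]

For Distortion, take a star with $n$ edges of length 2, with an alternative at the center and at each leaf. Place one agent at the midpoint of each edge, and let her break her tie in favor of the leaf. The center has social cost $n$, while every possible nominee is a leaf and has social cost $1+3(n-1)$. Hence $\E\,D(c)=3-2/n$, which tends to 3. \qed

\end{document}
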